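\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\HH}{\mathscr H}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\KK}{\mathcal K}
\newcommand{\PP}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\vtimes}{\mathbin{\bar\otimes}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator*{\wlim}{w-lim}

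\title{Irreducibility of de Sitter Anti-Scrambling Algebras\\ in any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The algebra of a de Sitter observer who compares measurements a scrambling time apart is generated by two horizon algebras, twisted against each other by the eikonal shockwave $S$-matrix. Cui and Kolchmeyer conjectured that the time advance caused by de Sitter shocks makes the commutant of this algebra trivial. We prove the conjecture for arbitrary matter with a unique vacuum and arbitrarily weak coupling. It follows from a commutation theorem for eikonal kernels of any sign on horizons of any dimension, which also covers the four-dimensional Schwarzschild--de Sitter model. With a quantized clock the algebra is of type I$_\infty$ and has no tracial state. In two dimensions we further show that, among all continuous phases $\varphi(P_AP_B)$, only the linear ones with non-negative time delay leave a non-trivial commutant.
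\end{abstract}

\tableofcontents

\section{Introduction}

An observer in de Sitter space has a horizon, and in quantum theory this is expressed by the fact that the observer's algebra has a large commutant. At leading order in Newton's constant, Chandrasekaran, Longo, Penington and Witten showed that the algebra, with the observer's clock included, is a factor of type II$_1$ \cite{CLPW23}. This picture is tested when operators are separated by a scrambling time, since early and late excitations then collide near the horizon with a phase of order one. For black holes, Penington and Tabor constructed the resulting algebra and found that it keeps a full commutant \cite{PT25}. In de Sitter space the phase has the opposite sign, and several recent works find that this conflicts with the KMS condition and the trace property \cite{CK26,CSTY26,HZ26,MNX26}. Cui and Kolchmeyer proved that the vacuum is no longer separating, and they conjectured that the commutant is in fact trivial \cite{CK26}; see also the review \cite[Sec.~8.5]{Mu26}.

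Here we prove this conjecture and determine the commutant for general eikonal kernels. Let us describe the two-dimensional case first. Early and late operators form von Neumann algebras $\fA$ on $\HH_A$ and $\fB$ on $\HH_B$. There are positive null momenta $P_A$, $P_B$ such that $\alpha_s=\Ad \ee^{\ii sP_A}$ and $\beta_s=\Ad \ee^{-\ii sP_B}$ map the respective algebra into itself for $s\ge0$. Up to unitary equivalence, the observer's algebra is
\begin{equation}\label{eq:intro}
\fN=(\fA\otimes1)\vee S^*(1\otimes\fB)S,\qquad S=\ee^{\ii\kappa P_A\otimes P_B}.
\end{equation}
Black holes have $\kappa>0$ and de Sitter space has $\kappa<0$. We show that
\[
\fN=B(\HH_A\otimes\HH_B)\qquad\text{for every }\kappa<0
\]
(Theorem~\ref{thm:conj}). In higher dimensions $\kappa$ is replaced by a singular kernel on the horizon sphere, which in general takes both signs. We compute $\fN'$ for all such kernels (Theorem~\ref{thm:comm}) and find that it is trivial whenever the kernel is rotation invariant with negative mean (Theorem~\ref{thm:mean}). We also show that in \eqref{eq:intro} any continuous non-linear phase, of whatever sign, gives a trivial commutant (Theorem~\ref{thm:rigid}).

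The idea of the proof is simple to state. The late operator $\hat b:=S^*(1\otimes b)S$ is $b$ translated by the operator-valued distance $\kappa P_A$. We conjugate it with an early operator $a\in\fA$ that has been moved far along the horizon. In the limit, $a$ affects the rest of the system only through the momentum it carries, and
\begin{equation}\label{eq:heur}
\wlim_{s\to\infty}\;\alpha_s(a)^*\,\hat b\;\alpha_s(a)
=\int_0^\infty \widehat{\beta_{\kappa p}(b)}\; m(\dd p),
\end{equation}
where $m$ is the momentum distribution of the state created by $a$ from the vacuum. By the Reeh--Schlieder property, $m$ can be concentrated near any $p\geq0$. Hence $\fN$ contains the late operators translated by $\kappa p$. For $\kappa>0$ this gives nothing new. For $\kappa<0$ it gives operators arbitrarily far behind the horizon.

The generators of $\fN$ are warped convolutions in the sense of Buchholz, Lechner and Summers \cite{BLS11}, and for $\kappa>0$ twisted tensor products of the form \eqref{eq:intro} appear in the work of Tanimoto \cite{Ta12}. Asymptotic limits of warped operators have been evaluated in scattering theory \cite{DT11,DD21}, and by Lechner and Scotti \cite{LS22} to obtain inclusions with trivial relative commutant. The clustering argument behind \eqref{eq:heur} is the classical one for the additivity of the energy-momentum spectrum \cite{Bo96}. In the last step of the commutation theorem we compare Tomita operators as in \cite[Sec.~2.3]{PT25}.

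Our results concern the algebras defined by the eikonal $S$-matrix. We take that description, and the properties of the matter theory listed in Definition~\ref{def:hs}, as given.

\section{Preliminaries on Horizon Algebras and Eikonal Twists}

\subsection{Operator-algebraic Framework for Horizons}

The cross-section of the horizon is a compact metric space $\Sigma$ with a Borel probability measure $\sigma$ of full support. In two space-time dimensions $\Sigma$ is a point. We write $C(\Sigma)$ and $L^1=L^1(\Sigma,\sigma)$ for spaces of real functions, and we identify real numbers with constant functions. A function $g$ describes the translation of each null generator $x$ by $g(x)$. The corresponding momenta form the cone $\KK$ of finite positive measures on $\Sigma$, with the weak topology and the pairing $\langle g,\mu\rangle=\int g\,\dd\mu$. The space $\KK$ is metrizable, and the sets $\{\mu:\mu(\Sigma)\le L\}$ are compact.

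\begin{Def}[horizon system]\label{def:hs}
A horizon system of orientation $\varepsilon\in\{+1,-1\}$ consists of a von Neumann algebra $\fM$ on a separable Hilbert space $\HH$ with $\dim\HH>1$, a strongly continuous unitary representation $U$ of the additive group $L^1$, and a $U$-invariant unit vector $\Omega$. Writing $U(tg)=\ee^{\ii tP(g)}$ and $\tau_g=\Ad U(\varepsilon g)$, we require
\begin{align}
\textbf{Reeh--Schlieder}\quad&\Omega\text{ is cyclic and separating for }\fM,\tag{H1}\label{H1}\\
\textbf{Positivity}\quad&P(g)\ge0\text{ for }g\ge0,\tag{H2}\label{H2}\\
\textbf{Isotony}\quad&\tau_g(\fM)\subset\fM\text{ for }g\ge0,\tag{H3}\label{H3}\\
\textbf{Uniqueness of }\boldsymbol\Omega\quad&\ker P(1)=\C\Omega.\tag{H4}\label{H4}
\end{align}
\end{Def}

If $\Sigma$ is a point, this is a half-sided modular inclusion with unique vacuum \cite{Wi93}. The half-line algebra of any chiral conformal field theory is an example. In general $P(g)$ is the averaged null energy smeared with $g$. Note that $(\fM',U,\Omega)$ is a horizon system of the opposite orientation.

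Let $\omega=\langle\Omega,\,\cdot\,\Omega\rangle$ and let $\Delta$ be the modular operator of $(\fM,\Omega)$. Borchers' theorem \cite{Bo92}, applied to the groups $t\mapsto U(tg)$ with $g\ge0$ and extended by additivity, gives
\begin{equation}\label{eq:borchers}
\Delta^{\ii t}U(g)\Delta^{-\ii t}=U(\ee^{-2\pi\varepsilon t}g),\qquad t\in\R,\ g\in L^1.
\end{equation}
The following facts are standard; for (iii) compare \cite{Dr75}.

\begin{Lem}\label{lem:basic}
In any horizon system:
\begin{enumerate}
\item[(i)] There is a unique projection-valued measure $E$ on $\KK$ with $U(g)=\int\ee^{\ii\langle g,\mu\rangle}E(\dd\mu)$ for $g\in C(\Sigma)$, and $E(\{0\})\HH=\C\Omega$.
\item[(ii)] The support of $E$ contains a non-zero measure and is invariant under $\mu\mapsto t\mu$, $t\ge0$. The spectrum of $\log\Delta$ is $\R$.
\item[(iii)] If $c\in\tau_r(\fM)$ for some $r\in\R$, then $\tau_s(c)\to\omega(c)1$ weakly as $s\to\infty$.
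\item[(iv)] $\bigvee_{s\ge0}\tau_{-s}(\fM)=B(\HH)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Apply \eqref{H2} to $\|g\|_\infty\pm g$. It shows that on the spectral subspace $P(1)\le L$ the commuting operators $P(g)$, $g\in C(\Sigma)$, are bounded and depend positively and linearly on $g$. Each character of the $C^*$-algebra they generate thus defines an element of $\KK$, and the spectral theorem gives $E$ on this subspace. Let $L\to\infty$. Uniqueness holds because a finite measure on $\KK$ is determined by its Fourier transform on $C(\Sigma)$. The last claim is \eqref{H4}.

(ii) By \eqref{eq:borchers}, conjugation with $\Delta^{\ii t}$ dilates $E$, and $E(\{0\})\neq1$. On $\Omega^\perp$ the same relation says that $\log\Delta$ and $\log P(1)$ form a Weyl pair, so the spectrum of $\log\Delta$ is translation invariant.

(iii) Let $X\in\bigcap_s\tau_s(\fM)$ and $Y\in\fM'$. Then $Y$ commutes with $U(s)XU(-s)$ for all real $s$, so
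\[
\langle Y^*\Omega,U(s)X\Omega\rangle=\langle X^*\Omega,U(-s)Y\Omega\rangle .
\]
The two sides are Fourier transforms of measures on $[0,\infty)$ and $(-\infty,0]$, respectively. Hence both are constant, and equal to $\omega(Y)\omega(X)$ by \eqref{H4}. Now \eqref{H1} gives $X=\omega(X)1$. Every weak limit point of $\tau_s(c)$ lies in this intersection and has vacuum expectation $\omega(c)$, which proves the claim.

(iv) The commutant of the left-hand side is $\bigcap_s\tau_{-s}(\fM')$. It is trivial by the argument just given, applied to $(\fM',U,\Omega)$.
\end{proof}

We allow $g\in L^1$ because shockwave profiles are singular in four and more dimensions. In symmetric situations this costs nothing. For $\Sigma=\mathbb S^n$, $n\ge1$, with its normalized area measure, we call $U$ \emph{rotation covariant} if there is a strongly continuous unitary representation $V$ of $SO(n+1)$ with $V(R)U(g)V(R)^*=U(g\circ R^{-1})$.

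\begin{Lem}\label{lem:ext}
Let $U$ be a rotation covariant, strongly continuous representation of $C(\mathbb S^n)$, for which \eqref{H1}--\eqref{H4} hold with continuous $g$. Then $U$ extends to a horizon system.
\end{Lem}

\begin{proof}
Lemma~\ref{lem:basic}(i) uses only continuous $g$. The vectors $\psi_h=\int h(R)V(R)\psi\,\dd R$, with $h$ continuous and $\psi$ in the form domain of $P(1)$, are dense. The average of $|g|\circ R$ over $R$ is the constant $\|g\|_1$. Using $|\ee^{\ii t}-1|^2\le2|t|$ and the Cauchy--Schwarz inequality we get
\[
\|(U(g)-1)\psi_h\|^2\le2\|P(|g|)^{1/2}\psi_h\|^2\le2\|h\|_2^2\,\|g\|_1\,\|P(1)^{1/2}\psi\|^2 .
\]
So $U$ extends continuously to $L^1$. Properties \eqref{H2} and \eqref{H3} pass to the limit, since non-negative continuous functions are dense among the non-negative elements of $L^1$.
\end{proof}

\subsection{The Eikonal $S$-matrix and the Twisted Algebra}

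Let $\HH'$ be a separable Hilbert space and let $F:\KK\to B(\HH')$ be bounded and weakly continuous. We write $F(\PP)=\int E(\dd\mu)\otimes F(\mu)$ for the corresponding decomposable operator on $\HH\otimes\HH'$, so that
\begin{equation}\label{eq:FP}
\langle\xi\otimes\eta,F(\PP)\,\xi'\otimes\eta'\rangle=\int\langle\eta,F(\mu)\eta'\rangle\,\langle\xi,E(\dd\mu)\xi'\rangle .
\end{equation}
The operator obtained in this way from the function $F(\,\cdot+\mu)$ is denoted by $F(\PP+\mu)$. We use the same notation when $\HH$ is the second tensor factor.

From now on $(\fA,U_A,\Omega_A)$ and $(\fB,U_B,\Omega_B)$ are horizon systems over $\Sigma$ with orientations $+1$ and $-1$, as in \cite{PT25}. Their spectral measures are $E_A$ and $E_B$, and we put
\[
\alpha_g=\Ad U_A(g),\qquad\beta_g=\Ad U_B(-g),\qquad\HH=\HH_A\otimes\HH_B,\qquad\Omega=\Omega_A\otimes\Omega_B .
\]

An \emph{eikonal kernel} is a real function $G$ on $\Sigma\times\Sigma$ which is a limit of continuous functions in the norm $\sup_x\|G(x,\cdot)\|_1+\sup_y\|G(\cdot,y)\|_1$. Every integrable rotation invariant kernel $G(x,y)=\gamma(x\cdot y)$ on a sphere is of this kind. The shock profiles
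\[
G_\mu=\int G(x,\cdot)\,\mu(\dd x),\qquad G^\nu=\int G(\cdot,y)\,\nu(\dd y)
\]
are Bochner integrals of continuous $L^1$-valued functions. They therefore depend additively and continuously on $\mu,\nu\in\KK$. The eikonal $S$-matrix is the unitary
\begin{equation}\label{eq:S}
S=\int E_A(\dd\mu)\otimes U_B(G_\mu)=\int U_A(G^\nu)\otimes E_B(\dd\nu).
\end{equation}
For continuous $G$, both expressions equal $\ee^{\ii\delta}$, where $\delta$ is the function $\iint G\,\dd\mu\,\dd\nu$ of the joint spectrum. For general $G$ the equality follows by approximation and dominated convergence. The operator $S$ is the identity on $\Omega_A\otimes\HH_B$ and on $\HH_A\otimes\Omega_B$, and for all $a\in B(\HH_A)$, $b\in B(\HH_B)$,
\begin{equation}\label{eq:warp}
S^*(1\otimes b)S=\int E_A(\dd\mu)\otimes\beta_{G_\mu}(b),\qquad
S(a\otimes1)S^*=\int\alpha_{G^\nu}(a)\otimes E_B(\dd\nu).
\end{equation}

\begin{Def}[twisted algebra \cite{PT25,CK26}]
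The twisted algebra of the kernel $G$ is
\[
\fN=(\fA\otimes1)\vee S^*(1\otimes\fB)S .
\]
\end{Def}

In \cite{PT25,CK26} the generators are written symmetrically, as $S^{1/2}aS^{-1/2}$ and $S^{-1/2}bS^{1/2}$. They generate the unitarily equivalent algebra $S^{1/2}\fN S^{-1/2}$, where $S^{1/2}$ is the $S$-matrix of $G/2$. For $n=(a\otimes1)S^*(1\otimes b)S$ we have
\begin{equation}\label{eq:cyc}
n\Omega=a\Omega_A\otimes b\Omega_B,\qquad n^*\Omega=S^*(a^*\Omega_A\otimes b^*\Omega_B).
\end{equation}
In particular $\Omega$ is cyclic for $\fN$, and hence separating for $\fN'$.

\section{The Commutant of the Twisted Algebra}

\subsection{Shock Hulls}

Our description of $\fN'$ involves only the two untwisted systems and the translations which each of them can induce on the other.

\begin{Def}[shock hulls]
Let $\fA^\sharp$ be the smallest von Neumann algebra on $\HH_A$ which contains $\fA$ and is mapped into itself by all $\alpha_{G^\nu}$, $\nu\in\supp E_B$. Let $\fB^\sharp$ be the smallest von Neumann algebra on $\HH_B$ which contains $\fB$ and is mapped into itself by all $\beta_{G_\mu}$, $\mu\in\supp E_A$.
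\end{Def}

Thus $\fA^\sharp$ is generated by the algebras $\alpha_h(\fA)$, where $h$ runs through the finite sums of the profiles $G^\nu$. It is mapped into itself by $\alpha_g$ for $g\ge0$ as well. The same holds for $\fB^\sharp$ and $\beta_g$.

\begin{Thm}[commutation theorem]\label{thm:comm}
For every eikonal kernel,
\begin{enumerate}
\item[(i)] $\fN=(\fA^\sharp\otimes1)\vee S^*(1\otimes\fB^\sharp)S$,
\item[(ii)] $\fN'=S^*\big((\fA^\sharp)'\otimes1\big)S\vee\big(1\otimes(\fB^\sharp)'\big)$.
\end{enumerate}
In particular, $\fN=B(\HH)$ if and only if $\fA^\sharp=B(\HH_A)$ and $\fB^\sharp=B(\HH_B)$.
\end{Thm}

If $G\ge0$, then $\fA^\sharp=\fA$ and $\fB^\sharp=\fB$ by \eqref{H3}. In that case (ii) is the commutant found in \cite{PT25}, and $\Omega$ is separating for $\fN$.

\subsection{Proof of the Commutation Theorem}

The main step is a general form of the limit \eqref{eq:heur}. For a vector $\psi$ we write $m_\psi=\langle\psi,E(\cdot)\psi\rangle$.

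\begin{Lem}\label{lem:shift}
Let $(\fM,U,\Omega)$ be a horizon system of either orientation, and let $F:\KK\to B(\HH')$ be bounded and weakly continuous. Then for $a\in\fM$,
\begin{equation}\label{eq:limit}
\wlim_{s\to\infty}\;(\tau_s(a)^*\otimes1)\,F(\PP)\,(\tau_s(a)\otimes1)=\int F(\PP+\mu)\,m_{a\Omega}(\dd\mu).
\end{equation}
Moreover, for every $\mu\in\supp E$, the operator $F(\PP+\mu)$ lies in the weakly closed linear span of
\[
\{(a^*\otimes1)F(\PP)(a\otimes1):a\in\fM\}.
\]
\end{Lem}

\begin{proof}
Fix a vector $\xi$ and put $m_s=m_{\tau_s(a)\xi}$. For $g\in C(\Sigma)$, the operator $c=a^*U(g)aU(g)^*$ lies in $\tau_{-\|g\|_\infty}(\fM)$ by \eqref{H3}. Lemma~\ref{lem:basic}(iii) gives
\[
\int\ee^{\ii\langle g,\mu\rangle}m_s(\dd\mu)=\langle\xi,\tau_s(c)U(g)\xi\rangle
\;\longrightarrow\;\langle a\Omega,U(g)a\Omega\rangle\,\langle\xi,U(g)\xi\rangle .
\]
The limit is the Fourier transform of the convolution $m_{a\Omega}*m_\xi$.

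Take any sequence $s_j\to\infty$. L\'evy's continuity theorem, applied with constant $g$, shows that the distributions of the total mass $\mu(\Sigma)$ under $m_{s_j}$ are tight. Sets of bounded mass are compact, so $(m_{s_j})$ is tight on $\KK$. All its limit points have the same Fourier transform. Hence $m_s\to m_{a\Omega}*m_\xi$ weakly.

Integrating the bounded continuous function $\langle\eta,F(\cdot)\eta'\rangle$ and using \eqref{eq:FP}, we obtain \eqref{eq:limit} between the vectors $\xi\otimes\eta$ and $\xi\otimes\eta'$. Polarization in $\xi$ and uniform boundedness give \eqref{eq:limit} in general.

Let $\mathcal X$ be the weakly closed span in the statement. Since $\tau_s(a)\in\fM$ for $s\geq 0$, it contains
\[
X_\psi:=\int F(\PP+\mu)\,m_\psi(\dd\mu)
\]
for all $\psi\in\fM\Omega$. The map $\psi\mapsto X_\psi$ is norm continuous, because $\psi\mapsto m_\psi$ is continuous in total variation. By \eqref{H1}, $X_\psi\in\mathcal X$ for every $\psi$. Given $\mu\in\supp E$, choose unit vectors $\psi_j$ in the spectral subspaces of balls shrinking to $\mu$. The bounded map $\lambda\mapsto F(\PP+\lambda)$ is weakly continuous, by \eqref{eq:FP} and dominated convergence. Thus $X_{\psi_j}\to F(\PP+\mu)$ weakly.
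\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
(i) The set
\[
\fB_1=\{b\in B(\HH_B):S^*(1\otimes b)S\in\fN\}
\]
is a von Neumann algebra containing $\fB$. Let $b\in\fB_1$ and $F(\mu)=\beta_{G_\mu}(b)$. Then $F$ is bounded and strongly continuous, and $F(\PP_A)\in\fN$ by \eqref{eq:warp}. Since $\fN$ contains $\fA\otimes1$, Lemma~\ref{lem:shift} gives $F(\PP_A+\mu)\in\fN$ for all $\mu\in\supp E_A$. By additivity of the profiles,
\[
F(\PP_A+\mu)=S^*\big(1\otimes\beta_{G_\mu}(b)\big)S .
\]
So $\beta_{G_\mu}(\fB_1)\subset\fB_1$, and therefore $\fB^\sharp\subset\fB_1$.

Next consider $S\fN S^*$, which contains $1\otimes\fB$. We repeat the argument in the second tensor factor, with the algebra $\{a\in B(\HH_A):a\otimes1\in\fN\}$ and the second formula in \eqref{eq:warp}. This gives $\fA^\sharp\otimes1\subset\fN$ and proves (i).

(ii) Put $\fC=(\fA^\sharp)'$ and $\fD=(\fB^\sharp)'$, and let $\fL$ be the right-hand side of (ii). For $c\in\fC$ and $\nu\in\supp E_B$ we have $\alpha_{-G^\nu}(c)\in\fC$. Hence $S^*(c\otimes1)S=\int\alpha_{-G^\nu}(c)\otimes E_B(\dd\nu)$ commutes with $\fA\otimes1$. It clearly commutes with $S^*(1\otimes\fB)S$. Similarly, $1\otimes\fD$ commutes with $\fA\otimes 1$ and, by \eqref{eq:warp}, with $S^*(1\otimes\fB)S$. Thus $\fL\subset\fN'$.

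For the converse, let $e_A\in\fA^\sharp$ and $e_B\in\fB^\sharp$ be the projections onto $\overline{\fC\Omega_A}$ and $\overline{\fD\Omega_B}$. For $g\ge0$ and $t\geq0$, the unitary $U_A(-tg)$ maps $\fC\Omega_A$ into itself. By \eqref{H2}, its matrix elements are boundary values in $t$ of bounded analytic functions on a half-plane. Those which vanish for $t\ge0$ therefore vanish identically. So $e_A$ commutes with $U_A$, and likewise $e_B$ commutes with $U_B$. Both projections then commute with $S$, and by (i),
\[
e:=e_A\otimes e_B\in\fN,\qquad e\Omega=\Omega .
\]

On $e\HH$, the vector $\Omega$ is cyclic and separating for $\fC e_A\vtimes\fD e_B$. Let $T$ be its Tomita operator, which is the closure of the antilinear map
\[
c\Omega_A\otimes d\Omega_B\mapsto c^*\Omega_A\otimes d^*\Omega_B,\qquad c\in\fC,\ d\in\fD .
\]
Its adjoint $T^*$ is the Tomita operator of the commutant $e_A\fA^\sharp e_A\vtimes e_B\fB^\sharp e_B$. It has the span of the corresponding product vectors as a core \cite{Tak}.

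For $l=S^*(c\otimes1)S(1\otimes d)\in\fL$ we have
\[
l\Omega=S^*(c\Omega_A\otimes d\Omega_B),\qquad l^*\Omega=c^*\Omega_A\otimes d^*\Omega_B .
\]
So $\Omega$ is cyclic and separating on $e\HH$ for both $\fL e$ and $\fN'e$, and their Tomita operators satisfy $TS\subset T_\fL\subset T_{\fN'}$.

Now let $Y\in\fN'$, $a\in e_A\fA^\sharp e_A$ and $b\in e_B\fB^\sharp e_B$. By (i), $Y$ commutes with the operator $n$ in \eqref{eq:cyc}. Therefore
\[
\langle Y^*\Omega,\,a\Omega_A\otimes b\Omega_B\rangle=\langle n^*\Omega,Y\Omega\rangle
=\langle T^*(a\Omega_A\otimes b\Omega_B),\,SY\Omega\rangle .
\]
This means that $SY\Omega$ is in the domain of $T$ and $TSY\Omega=Y^*\Omega$. Hence $T_{\fN'}\subset TS$, and the three closed operators coincide.

The algebras $\fL e\subset\fN'e$ thus have the same modular conjugation $J$. It follows that $(\fL e)'=J\fL eJ\subset J\fN'eJ=(\fN'e)'$, so $\fL e=\fN'e$. As $\Omega$ is separating for $\fN'$, we conclude that $\fL=\fN'$.
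\end{proof}

\section{Irreducibility of Anti-Scrambling Algebras}

\subsection{Time Advances}

We first settle the conjecture of \cite{CK26}, where the coupling $\kappa$ is called $x$.

\begin{Thm}\label{thm:conj}
Let $\Sigma$ be a point and $S=\ee^{\ii\kappa P_A\otimes P_B}$ with $\kappa<0$. Then $\fN=B(\HH)$.
\end{Thm}

\begin{proof}
Here $\KK=[0,\infty)$, and $\supp E_A=\supp E_B=[0,\infty)$ by Lemma~\ref{lem:basic}(ii). The profiles are $G_p=G^p=\kappa p$. Hence $\fA^\sharp$ contains $\alpha_{-s}(\fA)$ and $\fB^\sharp$ contains $\beta_{-s}(\fB)$ for all $s\ge0$. By Lemma~\ref{lem:basic}(iv), $\fA^\sharp=B(\HH_A)$ and $\fB^\sharp=B(\HH_B)$. Now apply Theorem~\ref{thm:comm}.
\end{proof}

\begin{Rem}
Part (i) of Theorem~\ref{thm:comm} suffices here. It shows that $\fN$ contains $B(\HH_A)\otimes1$ and $S^*(1\otimes B(\HH_B))S$. So $\fN$ contains the spectral projections of $P_A$ and $P_B$, hence $S$, and hence $1\otimes B(\HH_B)$. Assumption \eqref{H4} cannot be dropped: if $\fA$ is tensored with an algebra in standard form on which the translations act trivially, the commutant of that algebra commutes with $\fN$.
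\end{Rem}

In higher dimensions a shock delays some generators and advances others. An advance on average is enough.

\begin{Thm}\label{thm:mean}
Let $\Sigma=\mathbb S^n$, $n\geq1$, and let $U_A$, $U_B$ be rotation covariant. Let $G(x,y)=\gamma(x\cdot y)$ be integrable with
\[
\bar G:=\int G(x,y)\,\sigma(\dd y)<0 .
\]
Then $\fN=B(\HH)$.
\end{Thm}

\begin{proof}
The set $\Gamma=\{\mu\in\KK:\beta_{G_\mu}(\fB^\sharp)\subset\fB^\sharp\}$ is closed, is stable under addition, and contains $\supp E_A$. Pick $\mu_0\ne0$ in $\supp E_A$. By covariance and Lemma~\ref{lem:basic}(ii), $\supp E_A$ contains all rotations of all positive multiples of $\mu_0$. So $\Gamma$ contains the closed convex cone they generate. Averaging over rotations, we find that $t\sigma\in\Gamma$ for all $t\ge0$. The profile $G_{t\sigma}$ is the constant $t\bar G$. Thus $\beta_{-s}(\fB)\subset\fB^\sharp$ for all $s\ge0$, and $\fB^\sharp=B(\HH_B)$ by Lemma~\ref{lem:basic}(iv). In the same way $\fA^\sharp=B(\HH_A)$, and Theorem~\ref{thm:comm} applies.
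\end{proof}

We now quantize the observer's clock as in \cite{CLPW23,CK26}. Up to a positive factor, time translations are generated by $H=-\log(\Delta_A\otimes\Delta_B)$. With $q$ the position operator on $L^2(\R)$, the crossed product on $\HH\otimes L^2(\R)$ is
\[
\fN_{\rm cr}=(\fN\otimes1)\vee\{\ee^{\ii t(H+q)}:t\in\R\}''.
\]
A lower bound on the observer's energy is imposed by compressing with $\Pi=\chi_I(H+q)$, where $I$ is a half-line.

\begin{Cor}\label{cor:clock}
If $\fN=B(\HH)$, then $\fN_{\rm cr}=B(\HH)\vtimes L^\infty(\R)$. The algebra $\Pi\fN_{\rm cr}\Pi$ is of type {\rm I}$_\infty$ and has no tracial state.
\end{Cor}

\begin{proof}
Since $\ee^{\ii tH}\in\fN$, the crossed product is generated by $B(\HH)\otimes1$ and $q$. Therefore
\[
\Pi\fN_{\rm cr}\Pi=\int_\R^\oplus B\big(\chi_I(H+q)\HH\big)\,\dd q .
\]
By Lemma~\ref{lem:basic}(ii) the spectrum of $H$ is $\R$, so every fibre is infinite-dimensional. The algebra is thus of type I and properly infinite, which excludes tracial states.
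\end{proof}

It was shown in \cite{CK26} that the Hartle--Hawking state is not a trace. By Corollary~\ref{cor:clock}, no other state can take its place.

\subsection{Rigidity of the Eikonal Phase}

One may ask whether a different dependence of the phase on the collision energy could restore the commutant. Let $\Sigma$ be a point, let $\varphi:[0,\infty)\to\C$ be continuous with $|\varphi|=1$ and $\varphi(0)=1$, and put
\[
S=\varphi(P_AP_B),\qquad\fN_\varphi=(\fA\otimes1)\vee S^*(1\otimes\fB)S .
\]
Here $P_A$ and $P_B$ act on their respective tensor factors. Formula \eqref{eq:cyc} still holds, so $\Omega$ is separating for $\fN_\varphi'$.

\begin{Thm}\label{thm:rigid}
The commutant of $\fN_\varphi$ is non-trivial if and only if $\varphi(s)=\ee^{\ii\kappa s}$ with $\kappa\ge0$.
\end{Thm}

\begin{proof}
If $\varphi(s)=\ee^{\ii\kappa s}$, the claim follows from Theorems~\ref{thm:comm} and~\ref{thm:conj}. It remains to show that $\fN_\varphi'\ne\C1$ forces $\varphi$ to be multiplicative.

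\emph{Step 1: functions of the momenta in $\fN_\varphi$.} Put $\fN_0=S\fN_\varphi S^*$, which contains $1\otimes\fB$. A bounded function of $(P_A,P_B)$ commutes with $S$, so it belongs to $\fN_\varphi$ if and only if it belongs to $\fN_0$. For $p\ge0$ let
\[
c_p(x,y)=\frac{\varphi((x+p)y)}{\varphi(xy)},\qquad C_p=c_p(P_A,P_B).
\]
For $b\in\fB$, apply Lemma~\ref{lem:shift} in the first factor to $F(x)=\varphi(xP_B)^*\,b\,\varphi(xP_B)$. It gives $F(P_A+p)\in\fN_\varphi$. Conjugating with $S$, we get $C_p^*(1\otimes b)C_p\in\fN_0$. Hence
\[
(1\otimes b^*)\,C_p^*\,(1\otimes b)\in\fN_0C_p^*\qquad\text{for all }b\in\fB .
\]
The space $\fN_0C_p^*$ is weakly closed. Lemma~\ref{lem:shift} in the second factor, applied to $y\mapsto\bar c_p(P_A,y)$, shows that it contains $\bar c_p(P_A,P_B+k)$ for every $k\ge0$. Multiplying by $C_p$, we find $D_{p,k}(P_A,P_B)\in\fN_\varphi$, where
\begin{equation}\label{eq:D}
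D_{p,k}(x,y)=\frac{\varphi((x+p)y)\;\varphi(x(y+k))}{\varphi((x+p)(y+k))\;\varphi(xy)} .
\end{equation}
One more application of Lemma~\ref{lem:shift} in each factor, to $\fN_\varphi$ and to $\fN_0$ respectively, gives
\begin{equation}\label{eq:Dshift}
D_{p,k}(P_A+w_1,P_B+w_2)\in\fN_\varphi\qquad\text{for all }w=(w_1,w_2)\in[0,\infty)^2 .
\end{equation}

\emph{Step 2: periods.} Let $Z$ be the set of all $z\in[0,\infty)^2$ such that $D_{p,k}(z+w)=D_{p,k}(w)$ for all $p,k\ge0$ and all $w\in[0,\infty)^2$. It is a semigroup. It is invariant under $(x,y)\mapsto(\lambda x,y/\lambda)$ for $\lambda>0$, because $D_{p,k}(\lambda x,y/\lambda)=D_{p/\lambda,\lambda k}(x,y)$.

Let $Y\in\fN_\varphi'$ be non-scalar, so that $Y\Omega\notin\C\Omega$. By \eqref{eq:Dshift},
\[
D_{p,k}(P_A+w_1,P_B+w_2)\,Y\Omega=D_{p,k}(w)\,Y\Omega .
\]
The functions $D_{p,k}$ are continuous, so the support of the joint spectral measure of $Y\Omega$ lies in $Z$. By \eqref{H4}, $Z$ contains a point $z\ne0$.

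If $z$ lies on a coordinate axis, the group $Z-Z$ contains that axis. Otherwise $Z$ contains a branch of a hyperbola. The sum of two arcs with non-parallel tangents has an interior point, so then $Z-Z=\R^2$. By the symmetry of \eqref{eq:D}, we may assume that $Z-Z$ contains the first axis. Given $x\geq0$, write $(x,0)+z'=z''$ with $z',z''\in Z$. Then
\[
D_{p,k}(x,0)=D_{p,k}(z'')=D_{p,k}(0,0).
\]
By \eqref{eq:D} this reads $\varphi(xk+pk)=\varphi(xk)\varphi(pk)$ for all $x,p,k\ge0$. Being continuous, $\varphi$ is an exponential.
\end{proof}

\section{Application to de Sitter Models}

The four-dimensional model of \cite[Sec.~2.1]{CK26} describes a massive observer by the Schwarzschild--de Sitter geometry. The cosmological horizon has radius $r_c$ with $1<\Lambda r_c^2<3$, and $\Sigma=\mathbb S^2$. By \cite[Eq.~(2.28)]{CK26}, the eikonal kernel is a positive multiple of the Green function of
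\begin{equation}\label{eq:sds}
-\nabla^2_{\mathbb S^2}+1-\Lambda r_c^2 .
\end{equation}
In three dimensions $\Sigma=\mathbb S^1$. By \cite[Eq.~(2.12)]{CSTY26}, the kernel is a positive multiple of
\begin{equation}\label{eq:ds3}
-\frac{\cos\big(\frac{\vartheta}{2\pi}(\pi-|\phi|)\big)}{\sin(\vartheta/2)},\qquad|\phi|\le\pi ,
\end{equation}
where $\phi$ is the angle between the two generators, and $\vartheta\in(0,2\pi)$ is fixed by the mass of the observer.

\begin{Cor}
In both models, and for any rotation covariant matter satisfying \eqref{H1}--\eqref{H4} with continuous $g$, the observer's algebra is $B(\HH)$. With a quantized clock it is of type {\rm I}$_\infty$.
\end{Cor}

\begin{proof}
Lemma~\ref{lem:ext} provides the extension to $L^1$. The operator \eqref{eq:sds} is invertible, since $-2<1-\Lambda r_c^2<0$. Its Green function is rotation invariant and has only a logarithmic singularity, so it is integrable. Its integral is $(1-\Lambda r_c^2)^{-1}<0$. The function \eqref{eq:ds3} is continuous, with integral $-4\pi/\vartheta<0$. Apply Theorem~\ref{thm:mean} and Corollary~\ref{cor:clock}.
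\end{proof}

For free matter the hypotheses hold, and the condition on the mean can be replaced by a sharp one. Let $\mathfrak h$ be the one-particle space of the chiral $U(1)$-current, with momentum $k>0$. Let $\mathfrak k\subset\mathfrak h$ be the standard real subspace of the half-line of orientation $\varepsilon$. The spaces $\mathfrak k(r)=\ee^{\ii\varepsilon rk}\mathfrak k$ decrease with $r$, and their union is dense in $\mathfrak h$. The \emph{free horizon system} acts on the Bose Fock space over $L^2(\Sigma;\mathfrak h)$; compare \cite{MTW22}. Its algebra is generated by the Weyl operators $W(f)$ with $f\in L^2(\Sigma;\mathfrak k)$, and $U(g)$ is the second quantization of $\ee^{\ii kg(x)}$. Properties \eqref{H1}--\eqref{H4} follow directly from those of $\mathfrak k$.

\begin{Prop}\label{prop:free}
Let both systems be free, let $\Sigma=\mathbb S^n$, and let $G$ be integrable and rotation invariant. If $G\ge0$ almost everywhere, then $\Omega$ is separating for $\fN$. Otherwise $\fN=B(\HH)$.
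\end{Prop}

\begin{proof}
The first case was noted after Theorem~\ref{thm:comm}. In the second case, one-particle states show that $k\delta_x\in\supp E_A$ for all $k>0$ and $x\in\Sigma$. So $\fB^\sharp$ contains $\beta_{kG(x,\cdot)}(\fB)$.

Let $X$ be a Borel set on which $G(x,\cdot)\le-c$, for some $x$ and some $c>0$. Then $\fB^\sharp$ contains $W(\chi_X\otimes f)$ for all $f\in\mathfrak k(-kc)$ and $k>0$, hence for all $f\in\mathfrak h$.

These indicator functions $\chi_X$ are total in $L^2(\Sigma)$. Indeed, a function $u$ orthogonal to all of them vanishes almost everywhere on each set $\{G(x,\cdot)<0\}$. The measure of $\{x:G(x,y)<0\}$ is positive and independent of $y$, so $u=0$ by Fubini's theorem.

Irreducibility of the Fock representation now gives $\fB^\sharp=B(\HH_B)$. The same holds for $\fA^\sharp$, and Theorem~\ref{thm:comm} applies.
\end{proof}

This includes the pure recoil kernel, proportional to $\cos\phi$ \cite[Eq.~(2.13)]{CSTY26}, whose mean is zero.

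\section{Conclusions}

We have shown that the de Sitter anti-scrambling algebra contains all bounded operators, as conjectured by Cui and Kolchmeyer. This holds in the two-dimensional model for any matter with a unique vacuum, and in higher dimensions for rotation invariant kernels of negative mean. In this regime the cosmological horizon hides no matter observable. The type II$_1$ algebra of the static patch is replaced by a type I algebra without tracial states.

The conclusion holds for every $\kappa<0$, although a commutant exists order by order in $\kappa$ and reappears in the free product limit $\kappa\to-\infty$ \cite{CK26}. The proof shows why the size of $\kappa$ is irrelevant: to reach a distance $L$ behind the horizon, one uses an early operator carrying momentum $L/|\kappa|$. At finite Newton's constant the eikonal approximation fails for very large momenta, and our theorems make no statement about that regime. It would be interesting to know how much of the commutant survives when the available momenta are bounded.

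\end{document}
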